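\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\h}{hdim}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[Congruence properties of $p$-Basilica groups]
{A short proof of the congruence properties of the $p$-Basilica groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Di Domenico,
Fern\'andez-Alcober, Noce and Thillaisundaram that the $p$-Basilica groups have
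the $p$-congruence subgroup property, while both the congruence subgroup
property and its weak version fail. All three assertions come from a single
induction in the free group of rank two, and no branch structure is needed.
As by-products, we recover the commutator structure of these groups, the orders
of their congruence quotients and their Hausdorff dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ of automorphisms of the $p$-adic tree $T$, where $p$ is a prime,
comes with a natural chain of finite-index normal subgroups, the level
stabilisers $\St_G(n)$. The congruence subgroup problem asks how much of the
finite images of $G$ this chain detects. One says that $G$ has
\begin{itemize}
\item the \emph{congruence subgroup property} if each subgroup of finite index
contains some $\St_G(n)$;
\item the \emph{weak congruence subgroup property} if each subgroup of finite
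index contains some $\St_G(n)'$;
\item the \emph{$p$-congruence subgroup property} if each normal subgroup of
$p$-power index contains some $\St_G(n)$.
\end{itemize}

This note concerns the \emph{$p$-Basilica group}, whose two generators satisfy
the recursion
\[
a=(1,\ldots,1,b)\qquad\text{and}\qquad b=(1,\ldots,1,a)\sigma,
\]
with $\sigma=(1\,2\,\cdots\,p)$. For $p=2$ it is the Basilica group of
Grigorchuk and \.{Z}uk~\cite{GZ}, which was shown to have the $2$-congruence
subgroup property by Garrido and Uria-Albizuri~\cite{GU}. The general case is
due to Di Domenico, Fern\'andez-Alcober, Noce and
Thillaisundaram~\cite[Thm.~B]{DFNT}, and our aim is to give a simpler proof of
their result.

\begin{theorem}\label{thm:CSP}
For every prime $p$, the $p$-Basilica group has the $p$-congruence subgroup
property. It has neither the congruence subgroup property nor the weak
congruence subgroup property.
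\end{theorem}

The proof in~\cite{DFNT} establishes that $G$ is weakly regular branch,
describes $G'$, $\gamma_3(G)$ and $G''$ in terms of sections, and estimates the
orders of $a$, $b$ and $[a,b]$ in various quotients. It then verifies the
$p$-congruence subgroup property on three factors of $G/G''$, and passes to $G$
by a variant of the criterion~\cite[Thm.~1]{GU}. We replace all of these steps
by the following statement.

\begin{theorem}\label{thm:key}
Let $F$ be the free group on $x$ and $y$, and let $\pi$ map $F$ onto the
$p$-Basilica group $G$ by $x\mapsto a$ and $y\mapsto b$. Put
$K=\ker\pi\cap\gamma_3(F)$. Then for all $n\ge0$ we have
\[
\pi^{-1}(\St_G(n))
=K\,\big\langle x^{p^{\lfloor n/2\rfloor}},\,y^{p^{\lceil n/2\rceil}}\big\rangle^F.
\]
\end{theorem}

Read in $G$, this says that $\St_G(n)$ is normally generated by a power of $a$
and a power of $b$, and the $p$-congruence subgroup property follows at once.
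Read modulo $\gamma_3(F)$, it says that $G$ maps onto the integral Heisenberg
group, and this gives the two negative assertions. The whole argument is
contained in Sections~\ref{sec:first} and~\ref{sec:CSP}, and it quotes no result
on groups acting on trees.

Both of these readings are known. The closest earlier work is that of Petschick
and Rajeev, whose description of level stabilisers under the Basilica
operation~\cite[Thm.~1.4]{PR}, obtained via their splitting kernels, contains
the first one as a special case. They apply it within the strategy of~\cite{GU}
to obtain the $p$-congruence subgroup property for generalised Basilica groups
of level greater than two~\cite[Thm.~1.10]{PR}. The Heisenberg quotient appears
in~\cite{GU} and~\cite{Fr} for $p=2$, and in~\cite{DFNT} for all $p$; it also
follows from~\cite[Thms.~1.6 and~1.9]{PR}, where an $L$-presentation is used.
Its application to the weak congruence subgroup property is an idea
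of~\cite{DFNT}. Our main tool, the substitution $x\mapsto y^p$, $y\mapsto x$,
occurs in the $L$-presentations of~\cite{GZ} and~\cite{DFNT}, and the use of
such substitutions goes back to Lysionok~\cite{Ly}. What we contribute is the
proof: by working in $F$ modulo $K$, one obtains both facts from the same
induction, without knowing in advance a presentation of $G$ or even its
abelianisation.

In Section~\ref{sec:further}, which is not needed for Theorem~\ref{thm:CSP}, we
show that two more results of~\cite{DFNT}, namely Theorems A and C there, also
follow quickly. We do not treat the results of~\cite{DFNT} on growth,
amenability or maximal subgroups.

\smallskip

\noindent\textit{Notation.}
Groups act on the right. We write $\langle S\rangle^F$ for the normal closure of
$S$ in $F$, and $\gamma_3(F)=[F',F]$. For a commutative ring $R$, the Heisenberg
group $H_3(R)$ consists of the upper unitriangular $3\times3$ matrices over $R$;
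it is nilpotent of class at most $2$. The symbols $E_{ij}$ denote matrix units.

\section{Preliminaries}

\subsection{The group $\Aut(T)$}

The vertices of $T$ are the finite words in the alphabet $\{1,\ldots,p\}$, and
those of length $n$ form the $n$th level. We write $f\in\Aut(T)$ as
$(f_1,\ldots,f_p)\tau$, where $\tau$ is the permutation induced on the first
level and the \emph{sections} $f_i\in\Aut(T)$ are given by
$(iu)^f=i^\tau u^{f_i}$. Thus $(fg)_i=f_i\,g_{i^f}$.

The pointwise stabiliser of the $n$th level is denoted by $\St(n)$, and
$\St_G(n)=G\cap\St(n)$ for $G\le\Aut(T)$. Note that $\St(1)$ is the direct
product of $p$ copies of $\Aut(T)$, and that $(f_1,\ldots,f_p)$ lies in
$\St(n+1)$ exactly when every $f_i$ lies in $\St(n)$.

\subsection{$p$-Basilica groups}

From now on $G=\langle a,b\rangle$ is the $p$-Basilica group, and $F$, $\pi$
and $K$ are as in Theorem~\ref{thm:key}. The recursion gives
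$b^p=(a,\ldots,a)$. For $1\le i\le p$, the element $b^{p-i}$ takes the vertex
$i$ to the vertex $p$ and has trivial section at $i$. Hence
\begin{equation}\label{eq:shift}
b^{p-i}\,(1,\ldots,1,g)\,b^{i-p}=(1,\overset{i-1}{\ldots},1,g,1,\ldots,1)
\qquad\text{for all }g\in\Aut(T).
\end{equation}

\section{First properties}\label{sec:first}

Let $\alpha\colon F\to\ZZ$ be the exponent sum of $x$, and let $\theta$ be the
endomorphism of $F$ with
\[
\theta(x)=y^p\qquad\text{and}\qquad\theta(y)=x.
\]
We set $V=\ker\alpha=\langle x^kyx^{-k}\mid k\in\ZZ\rangle$, and
$\theta_i(w)=y^{p-i}\theta(w)y^{i-p}$ for $1\le i\le p$.

\begin{lem}\label{lem:theta}
For every $w\in F$ we have
\begin{equation}\label{eq:theta}
\pi(\theta(w))=\big(a^{\alpha(w)},\ldots,a^{\alpha(w)},\pi(w)\big).
\end{equation}
In particular, $\theta(K)\le K$.
\end{lem}

\begin{proof}
The two sides of~\eqref{eq:theta} are homomorphisms in $w$, and they agree on
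$x$ and on $y$. If $w\in K$ then $\alpha(w)=0$ and $\pi(w)=1$, so that
$\pi(\theta(w))=1$. Moreover $\theta(w)\in\gamma_3(F)$, because $\gamma_3(F)$ is
fully invariant.
\end{proof}

\begin{lem}\label{lem:form}
Suppose that $w\in F$ and $\pi(w)\in\St_G(1)$. Then there are
$v_1,\ldots,v_p\in V$ and $k\in\ZZ$ such that
\[
w\equiv\theta_1(v_1)\cdots\theta_p(v_p)\,\theta(x^k)\pmod K.
\]
Any word of this form is mapped by $\pi$ to
$\big(\pi(v_1x^k),\ldots,\pi(v_px^k)\big)$.
\end{lem}

\begin{proof}
By~\eqref{eq:theta} and~\eqref{eq:shift}, for $v\in V$ we have
\begin{equation}\label{eq:place}
\pi(\theta_i(v))=(1,\overset{i-1}{\ldots},1,\pi(v),1,\ldots,1).
\end{equation}
As $\pi(\theta(x^k))=(a^k,\ldots,a^k)$, the last assertion follows.

Let $U=\langle x\rangle^F$ and write $w=uy^\ell$ with $u\in U$. Since $\pi(u)$
and $\pi(w)$ fix the first level, we have $\ell=pk$ for some $k$, that is,
$y^\ell=\theta(x^k)$. Now $\theta_i$ sends the generator $x^myx^{-m}$ of $V$ to
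$y^jxy^{-j}$, where $j=pm+p-i$, and every integer $j$ arises in this way. So $U$
is generated by the subgroups $\theta_1(V),\ldots,\theta_p(V)$. Any two
different ones among them commute modulo $\ker\pi$, by~\eqref{eq:place}. They
also commute modulo $\gamma_3(F)$, because $U\le\langle x\rangle F'$ is abelian
modulo $\gamma_3(F)$. Hence they commute modulo $K$, and collecting factors
gives $u\equiv\theta_1(v_1)\cdots\theta_p(v_p)\pmod K$.
\end{proof}

\section{Congruence subgroup properties}\label{sec:CSP}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Put $S_n=\pi^{-1}(\St_G(n))$ and
$N_n=\langle\theta^n(x),\theta^n(y)\rangle^F$. Since $\theta^2(x)=x^p$ and
$\theta^2(y)=y^p$, we have
\[
\{\theta^n(x),\theta^n(y)\}
=\big\{x^{p^{\lfloor n/2\rfloor}},\,y^{p^{\lceil n/2\rceil}}\big\}.
\]
So we must show that $S_n=KN_n$. This is clear for $n=0$, and we assume it for
some $n\ge0$. Then $\alpha(S_n)=r\ZZ$ and $x^r\in S_n$, where
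$r=p^{\lfloor n/2\rfloor}$. Consequently
\begin{equation}\label{eq:retract}
w\in S_n\quad\Longrightarrow\quad x^{\alpha(w)}\in S_n.
\end{equation}
Together with~\eqref{eq:theta}, this shows that $\theta(S_n)\le S_{n+1}$. Thus
the normal subgroup $S_{n+1}$ contains $\theta^{n+1}(x)$ and $\theta^{n+1}(y)$,
and so $KN_{n+1}\le S_{n+1}$.

Conversely, let $w\in S_{n+1}$ and write it as in Lemma~\ref{lem:form}. The
sections of $\pi(w)$ lie in $\St(n)$, so $v_ix^k\in S_n$ for all $i$.
By~\eqref{eq:retract} we get $x^k\in S_n$, and then $v_i\in S_n$ as well. Hence,
modulo $K$, the word $w$ is a product of conjugates of elements of
\[
\theta(S_n)=\theta(K)\,\theta(N_n)\le KN_{n+1}.
\]
Therefore $w\in KN_{n+1}$, and the induction is complete.
\end{proof}

\begin{cor}\label{cor:two}
The following hold in the $p$-Basilica group $G$.
\begin{enumerate}
\item For all $n\ge0$, we have
$\St_G(n)=\big\langle a^{p^{\lfloor n/2\rfloor}},b^{p^{\lceil n/2\rceil}}\big\rangle^G$.
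\item There is a homomorphism $G\to H_3(\ZZ)$ with $a\mapsto I+E_{12}$ and
$b\mapsto I+E_{23}$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Apply $\pi$ to the equality in Theorem~\ref{thm:key}.

(ii) Define $\eta\colon F\to H_3(\ZZ)$ by $\eta(x)=I+E_{12}$ and
$\eta(y)=I+E_{23}$. The reduction of $\eta$ modulo $p^k$ is trivial on
$\gamma_3(F)$, on $x^{p^k}$ and on $y^{p^k}$. By Theorem~\ref{thm:key} with
$n=2k$, it is then trivial on $\ker\pi$. So for $w\in\ker\pi$ we have
$\eta(w)\equiv I\pmod{p^k}$ for every $k$, which forces $\eta(w)=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CSP}]
A normal subgroup of index $p^k$ in $G$ contains $a^{p^k}$ and $b^{p^k}$. By
Corollary~\ref{cor:two}(i) it contains $\St_G(2k)$. Thus $G$ has the
$p$-congruence subgroup property.

Now choose a prime $q\ne p$. By Corollary~\ref{cor:two}(ii), the group $G$ maps
onto the finite non-abelian group $H_3(\ZZ/q\ZZ)$, in such a way that the images
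of $a$ and $b$ have order $q$. Call the kernel $N$. For every $n$, the subgroup
$\St_G(n)$ contains $a^{p^n}$ and $b^{p^n}$, so it also maps onto
$H_3(\ZZ/q\ZZ)$. Hence the finite-index subgroup $N$ does not contain
$\St_G(n)'$, let alone $\St_G(n)$. Thus both the weak congruence subgroup
property and the congruence subgroup property fail.
\end{proof}

\section{Further properties}\label{sec:further}

The group $H_3(\ZZ)$ is free nilpotent of class $2$ on $I+E_{12}$ and
$I+E_{23}$, so Corollary~\ref{cor:two}(ii) yields
$G/\gamma_3(G)\cong H_3(\ZZ)$. In particular, the exponent sums of $a$ and of
$b$ are well-defined homomorphisms $\alpha,\beta\colon G\to\ZZ$, and
$G'=\ker\alpha\cap\ker\beta$. Let $B=\pi(V)=\langle b\rangle G'$ be the kernel
of $\alpha$ in $G$. Lemma~\ref{lem:form} now reads
\begin{equation}\label{eq:St1}
\St_G(1)=\{(g_1a^k,\ldots,g_pa^k)\mid g_i\in B,\ k\in\ZZ\}
=(B\times\cdots\times B)\rtimes\langle b^p\rangle.
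\end{equation}
Counting exponents in the word of that lemma, we see that the element displayed
in~\eqref{eq:St1} has $\alpha=\beta(g_1)+\cdots+\beta(g_p)$ and $\beta=pk$.
Since $G'\le\St_G(1)$, it follows that
\begin{equation}\label{eq:derived}
G'=\{(g_1,\ldots,g_p)\in B\times\cdots\times B\mid
\beta(g_1)+\cdots+\beta(g_p)=0\}.
\end{equation}

\subsection{Commutator subgroup structure}

The group $G$ contains the sections of its elements. It is also transitive on
every level, by induction: indeed $b$ is transitive on the first level, and
by~\eqref{eq:theta} the stabiliser of the vertex $p$ induces all of $G$ on the
subtree at $p$. A group with these two properties is \emph{weakly regular
branch} over a subgroup $L\ne1$ if $L\times\cdots\times L\le L$. It is
\emph{branch} if $\Rist_G(n)$ has finite index for all $n$, where $\Rist_G(n)$
is generated by the elements supported on a single subtree rooted at level $n$.

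The next result is~\cite[Thm.~A]{DFNT}. Our identification of $G''$ is adapted
from~\cite{DFNT} and~\cite{GU}.

\begin{thm}
The $p$-Basilica group $G$ is weakly regular branch over $G'$ and is not branch.
Moreover
\[
G/G'\cong\ZZ^2,\qquad G'/\gamma_3(G)\cong\ZZ,\qquad
G'/G''\cong\ZZ^{2p-1},\qquad \gamma_3(G)/G''\cong\ZZ^{2p-2}.
\]
\end{thm}

\begin{proof}
The first two isomorphisms hold because $G/\gamma_3(G)\cong H_3(\ZZ)$. In
particular $G'\ne1$, and $G'\times\cdots\times G'\le G'$ by~\eqref{eq:derived}.
An element of~\eqref{eq:St1} with a trivial component has $k=0$. So
$\Rist_G(1)$ lies in $\ker\beta$, which has infinite index, and $G$ is not
branch.

Next we show that $B'=\gamma_3(G)$. On the one hand, $B=\langle b\rangle G'$ is
abelian modulo $\gamma_3(G)$. On the other hand, $G'$ is the normal closure of
\[
c=a^{-1}bab^{-1}=(1,\ldots,1,b,b^{-1})\in B,
\]
which commutes with $a$ and, modulo $B'$, with $b$. Thus $\gamma_3(G)\le B'$, as
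required. Looking in $H_3(\ZZ)$, we deduce that $B/B'\cong\ZZ^2$.

By~\eqref{eq:derived} we have $G''\le B'\times\cdots\times B'$. In each
coordinate, the group $G'$ projects onto $B$ and contains a copy of $G'$, so
$G''$ contains a copy of $[G',B]$. As $B/G'$ is cyclic, we have $[G',B]=B'$.
Hence $G''=B'\times\cdots\times B'$. Now~\eqref{eq:derived} exhibits $G'/G''$ as
the kernel of an epimorphism $\ZZ^{2p}\to\ZZ$, so $G'/G''\cong\ZZ^{2p-1}$.
Finally, the subgroup $\gamma_3(G)/G''$ of $G'/G''$ has infinite cyclic
quotient, so it is free abelian of rank $2p-2$.
\end{proof}

\subsection{Hausdorff dimension}

Let $\Gamma$ be the group of automorphisms of $T$ that act by a power of
$\sigma$ below each vertex. Then $G\le\Gamma$ and
$\log_p|\Gamma:\St_\Gamma(n)|=(p^n-1)/(p-1)$. The Hausdorff dimension
$\h_\Gamma(\overline G)$ of the closure of $G$ is the lower limit of the ratios
$\log_p|G:\St_G(n)|/\log_p|\Gamma:\St_\Gamma(n)|$. We conclude by
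recovering~\cite[Thm.~C]{DFNT}.

\begin{thm}
For the $p$-Basilica group $G$ and all $n\ge0$, we have
\[
\log_p|G:\St_G(n)|=\lceil n/2\rceil+\sum_{j=1}^{\lfloor n/2\rfloor}p^{\,n+1-2j}.
\]
Consequently $\h_\Gamma(\overline G)=p/(p+1)$.
\end{thm}

\begin{proof}
Let $r=p^{\lfloor n/2\rfloor}$. By Corollary~\ref{cor:two}(i), we have
$\alpha(\St_G(n))=r\ZZ$ and $a^r\in\St_G(n)$. Hence
$|G:\St_G(n)|=r\,|B:\St_B(n)|$, and an element of~\eqref{eq:St1} lies in
$\St_G(n+1)$ if and only if $r\mid k$ and all $g_i$ lie in $\St_B(n)$. As
$|G:\St_G(1)|=p$, we obtain
\[
|G:\St_G(n+1)|=pr\,|B:\St_B(n)|^p=pr\,\big(|G:\St_G(n)|/r\big)^p.
\]
In terms of $d_n=\log_p|G:\St_G(n)|-\lceil n/2\rceil$, this says that
$d_{n+1}=pd_n$ for even $n$ and $d_{n+1}=p(d_n+1)$ for odd $n$. Since $d_0=0$,
the formula follows. It shows that $p^{-n}\log_p|G:\St_G(n)|$ tends to
$p/(p^2-1)$, and dividing by $1/(p-1)$ gives the dimension.
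\end{proof}

\end{document}
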